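\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Min}{\ensuremath{\mathsf{Min}}}
\newcommand{\Max}{\ensuremath{\mathsf{Max}}}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rVal}{\mathsf{rVal}}
\newcommand{\RV}{\overline{\mathsf{rVal}}}
\newcommand{\sem}[1]{\llbracket\G\rrbracket^{#1}}
\newcommand{\Att}{\mathsf{Att}}
\newcommand{\Neg}{\mathsf{Neg}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\AEXP}{\mathsf{AEXP}_{\mathrm{pol}}}
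\newcommand{\AEEXP}{\mathsf{A2EXP}_{\mathrm{exp}}}

\title{The Exact Complexity of Robust Optimal Synthesis\\ in Divergent Weighted Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted timed games (WTGs) model the synthesis of a real-time controller, player \Min, who must reach a target as cheaply as possible. In the conservative semantics her opponent perturbs each of her delays, and the robust value is what she can guarantee as the perturbation tends to $0$. Monmege, Parreaux and Reynier showed that this value can be compared with a threshold in divergent WTGs that have no configuration of value $-\infty$. They left open the other divergent WTGs, as well as the complexity.

We settle both questions. The robust value problem is decidable for all divergent WTGs, and it is complete for alternating doubly exponential time with exponentially many alternations. The same is true of the classical value problem, which was only known to lie between $\EXP$ and $3$-$\EXP$. For acyclic WTGs, both problems are complete for alternating exponential time with polynomially many alternations. The upper bounds for divergent WTGs rest on a limit game, which has no perturbation parameter and whose value is the robust value. The same game lets us approximate the robust value of almost-divergent WTGs in exponential time.
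\end{abstract}

\noindent\textbf{Keywords:} weighted timed games, robustness, computational complexity.

\section{Introduction}

A real-time controller has to react correctly to an environment that it does not command. Games on timed automata~\cite{AD94} are the usual model of this situation, a controller being a winning strategy. Such a strategy may rely on acting at an exact instant, which no device can do. Robust semantics, going back to Puri~\cite{Puri98}, remove this idealisation. We work with the \emph{conservative semantics}~\cite{SBMR13}: the environment shifts each delay of the controller by an amount bounded in terms of a parameter $p$, and the guard must hold after every such shift.

\emph{Weighted timed games} (WTGs) add a cost, which the controller \Min{} tries to minimise on her way to a target. Comparing the optimal cost with a threshold is the \emph{value problem}, and it is undecidable~\cite{BBR05,BJM15}. It becomes decidable with one clock~\cite{MPR25}, and with any number of clocks for \emph{divergent} WTGs, where the weights of cycles stay away from~$0$~\cite{BCFL04,BMR17}. For the latter class it is $\EXP$-hard and in $3$-$\EXP$~\cite{BMR23}. Values can also be approximated for \emph{almost-divergent} WTGs, which allow cycles of weight~$0$~\cite{BJM15,BMR18,BMR23}, and for time-bounded WTGs~\cite{VO26}.

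The \emph{robust value} is the limit of the optimal cost when $p$ tends to $0$. Its threshold problem is again undecidable~\cite{BMS13}. The closest work to ours is that of Monmege, Parreaux and Reynier~\cite{MPR24}, who prove decidability for acyclic WTGs, and for divergent WTGs \emph{without configurations of value $-\infty$}. They ask for the complexity, and about three further classes: all divergent WTGs, almost-divergent WTGs, and one-clock WTGs. Bertrand, Gautrin and Parreaux have since obtained decidability for one clock~\cite{BGP26}.

We answer the other three questions. Our main result is that the robust value problem is decidable for all divergent WTGs, with matching upper and lower bounds. The proof has four steps.
\begin{enumerate}
\item We define a \emph{limit game} without parameter, and show that at every finite horizon its value is the limit of the perturbed values.
\item We bound the horizon that \Min{} needs in any game with a finite bisimulation and divergent cycles. This applies both to the perturbed games and to the limit game.
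\item We express the finite-horizon value in the theory of real addition.
\item We simulate alternating Turing machines by WTGs, in such a way that $O(D)$ transitions verify $2^D$ computation steps.
\end{enumerate}

The lower bounds also concern the exact semantics. Fearnley, Ibsen-Jensen and Savani asked whether their $\mathsf{PSPACE}$ bound for acyclic one-clock games extends to more clocks~\cite{FIS20}. It does not, unless $\mathsf{PSPACE}=\NEXP$. Our results also conflict with a published estimate. A singly exponential bound on the number of affine pieces of the $k$-step value is stated in~\cite{ABM04} and used for turn-based WTGs in~\cite{BMR18}, whereas~\cite{BMR23} obtains a doubly exponential one. Proposition~\ref{prop:size} shows unconditionally that doubly exponentially many pieces can be needed. The $2$-$\EXP$ bound for divergent WTGs with non-negative weights that was derived from~\cite{ABM04} (see~\cite[Table~1]{BMR23}) would now imply $2$-$\EXP=2$-$\NEXP$.

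Section~\ref{sec:prelim} gives the definitions and Section~\ref{sec:results} the statements. Section~\ref{sec:limit} carries out step~1, Section~\ref{sec:div} steps~2 and~3, and Section~\ref{sec:lower} step~4. Section~\ref{sec:almost} treats almost-divergent WTGs. Four auxiliary proofs are in the appendix.

\section{Robustness in weighted timed games}\label{sec:prelim}

Let $\X$ be a finite non-empty set of clocks. For a valuation $\nu\colon\X\to\mathbb R_{\ge0}$, we write $\nu+t$ for the result of letting time $t$ elapse, and $\nu[Y:=0]$ for the result of resetting the clocks of $Y$. A guard is a conjunction of constraints $x\bowtie c$ with $c\in\mathbb N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

\begin{definition}
A \emph{WTG} $\G$ has a finite set of locations $L=L_\Min\uplus L_\Max\uplus L_T$, a set of clocks $\X$, a finite set $\Delta$ of transitions, and weights $\wt\colon L\uplus\Delta\to\mathbb Z$. A transition $\delta=(\ell,g,Y,\ell')$ has a source $\ell\notin L_T$, a guard $g$, a reset $Y\subseteq\X$ and a destination $\ell'$.
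\end{definition}

Integers are written in binary. As in~\cite{BMR23,MPR24}, clocks are bounded: there is an integer $M\ge1$ such that every guard implies $x\le M$ for all $x$, and valuations range over $[0,M]^\X$. We let $W=\max(1,\,M\max_\ell|\wt(\ell)|+\max_\delta|\wt(\delta)|)$.

An \emph{arena} is a possibly infinite directed multigraph with real weights on its edges. Each state belongs to \Min, belongs to \Max, or is a target, and targets have no outgoing edge. A \emph{play} is a path, and a finite play has the sum of the weights of its edges as weight. A strategy of \Min{} \emph{guarantees} $c\in\mathbb R$ from a state $s$ if every maximal play from $s$ that conforms to it ends in a target and has weight at most $c$. The value $\Val(s)\in\mathbb R\cup\{\pm\infty\}$ is the infimum of the numbers that \Min{} can guarantee. We define $\Val_k(s)$ in the same way, requiring in addition that the plays have at most $k$ edges.

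\begin{definition}[\cite{MPR24}]
For $p\ge0$, the arena $\sem p$ contains the configurations $(\ell,\nu)$, which are distributed according to $\ell$. Let $\delta=(\ell,g,Y,\ell')$ and $t\ge0$.
\begin{itemize}
\item If $\ell\in L_\Max$ and $\nu+t\models g$, there is an edge from $(\ell,\nu)$ to $(\ell',(\nu+t)[Y:=0])$ of weight $t\,\wt(\ell)+\wt(\delta)$.
\item If $\ell\in L_\Min$, $\nu+t\models g$ and $\nu+t+2p\models g$, there is an edge of weight $0$ from $(\ell,\nu)$ to a \emph{perturbed state} $(\ell,\nu,\delta,t)$ of \Max. For each $\varepsilon\in[0,2p]$, this state has an edge to $(\ell',(\nu+t+\varepsilon)[Y:=0])$ of weight $(t+\varepsilon)\wt(\ell)+\wt(\delta)$.
\end{itemize}
\end{definition}

We put the whole weight of a move of \Min{} on its second edge, which changes no value. The case $p=0$ is the \emph{exact} semantics. We write $\rVal^p(\ell,\nu)$ for the value in $\sem p$, and $V^p_k(\ell,\nu)$ for the value when at most $k$ transitions of $\G$ may be fired. Both are non-decreasing in $p$, since a strategy of \Min{} remains usable against smaller perturbations.

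The function $V^p_0$ is $0$ on targets and $+\infty$ elsewhere. The function $V^p_{k+1}$ is $0$ on targets and $+\infty$ on other configurations without moves. In the remaining cases, with $(\ell',\nu')$ the configuration reached,
\[
V^p_{k+1}(\ell,\nu)=\begin{cases}
\sup_{\delta,t}\,[\,t\,\wt(\ell)+\wt(\delta)+V^p_k(\ell',\nu')\,]&\text{if }\ell\in L_\Max,\\
\inf_{\delta,t}\sup_\varepsilon\,[\,(t+\varepsilon)\wt(\ell)+\wt(\delta)+V^p_k(\ell',\nu')\,]&\text{if }\ell\in L_\Min.
\end{cases}
\]

For an integer $m\ge1$, two valuations are in the same \emph{$1/m$-region} if they satisfy the same constraints $x\bowtie c$ and $x-y\bowtie c$ with $c\in\frac1m\mathbb Z$. Such valuations reach the same $1/m$-regions by delays and by resets~\cite{AD94}. A \emph{region} is a $1$-region, and $[\nu]$ is the region of $\nu$. A region $r$ is convex and relatively open. Its closure $\overline r$ is obtained by making its constraints non-strict, and is a union of regions.

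The \emph{region graph} has vertices $(\ell,r)$. It has an edge $(\ell,r)\xrightarrow{\delta,r'}(\ell',r'[Y:=0])$ whenever $\delta=(\ell,g,Y,\ell')$ and $r'$ is a region that satisfies $g$ and is reachable from $r$ by a delay $t\ge0$. Every exact play follows a path of this graph, and every finite path is followed by some exact play. A cycle, not necessarily simple, is \emph{positive}, \emph{negative} or \emph{null} if all exact plays following it have weight at least $1$, at most $-1$, or equal to $0$, respectively.

\begin{definition}[\cite{BMR17,BMR18}]
A WTG is \emph{divergent} if each cycle of its region graph is positive or negative. It is \emph{almost-divergent} if, in each strongly connected component (SCC) of this graph, the weights of the exact plays following cycles all lie in $\{0\}\cup[1,+\infty)$ or all lie in $(-\infty,-1]\cup\{0\}$.
\end{definition}

In a divergent WTG, the cycles of an SCC are all positive or all negative~\cite{BMR17,BMR23}. Divergent WTGs are therefore almost-divergent. We use both notions through the next lemma, a form of the kernel property of~\cite{BJM15,BMR18} that we prove in Appendix~\ref{app:mark}.

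\begin{lemma}\label{lem:mark}
If $\G$ is almost-divergent, some edges of its region graph can be marked so that a cycle is negative if it contains a marked edge, and positive or null otherwise. If $\G$ is divergent, such a marking can be computed in exponential time.
\end{lemma}

\section{Deciding the robust value of weighted timed games}\label{sec:results}

The \emph{robust value} is $\RV(\ell,\nu)=\lim_{p\to0^+}\rVal^p(\ell,\nu)=\inf_{p>0}\rVal^p(\ell,\nu)$. Given $\G$, a configuration with rational coordinates and $\lambda\in\mathbb Q\cup\{\pm\infty\}$, the \emph{robust value problem} asks whether $\RV(\ell,\nu)\le\lambda$. The \emph{exact value problem} asks the same of $\rVal^0$.

\smallskip\noindent\textbf{Infinite values.}
The next example shows what can happen in the games excluded in~\cite{MPR24}.

\begin{example}
Take one clock $x$, never reset. A location $\ell_0$ of \Max{} has a transition with guard $x<1$ to a location $\ell_1$ of \Min. The latter has a self-loop with guard $x\le1$ and weight $-1$, and a transition to the target with guard $x\le2$. All other weights are $0$. The game is divergent, and both $(\ell_0,0)$ and $(\ell_1,0)$ have exact value $-\infty$. For $0<p\le1/2$,
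\[
\rVal^p(\ell_1,0)=-\lfloor 1/(2p)\rfloor\qquad\text{and}\qquad\rVal^p(\ell_0,0)=0 .
\]
Thus $\RV(\ell_1,0)=-\infty$, although no fixed $p>0$ lets \Min{} loop forever. The dependence on $p$ is not affine near $0$, so it has no parametric representation of the kind computed in~\cite{MPR24}.
\end{example}

\begin{proposition}\label{prop:infinite}
For divergent WTGs, deciding whether $\RV(\ell,\nu)=-\infty$ is $\EXP$-complete.
\end{proposition}

\noindent\textbf{The robust value problem.}
Let $\AEXP$ be the class of languages accepted by alternating Turing machines in time $2^{n^{O(1)}}$ with $n^{O(1)}$ alternations. Let $\AEEXP$ be the class obtained with time $2^{2^{n^{O(1)}}}$ and $2^{n^{O(1)}}$ alternations. The first lies between $\NEXP$ and $\mathsf{EXPSPACE}$, and the second between $2$-$\NEXP$ and $2$-$\mathsf{EXPSPACE}$.

A \emph{description} of $\RV$ gives, for each location $\ell$, a Boolean combination of linear inequalities defining $\{(\nu,c)\mid\RV(\ell,\nu)\le c\}$.

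\begin{theorem}\label{thm:main}
Over the class of all divergent WTGs:
\begin{enumerate}
\item the robust value problem and the exact value problem are $\AEEXP$-complete;
\item a description of $\RV$ can be computed in triply exponential time, and triply exponential size is necessary in the worst case.
\end{enumerate}
The lower bounds hold with non-negative weights and at most eleven clocks.
\end{theorem}

\begin{theorem}\label{thm:acyclic}
Over acyclic WTGs, the robust value problem and the exact value problem are $\AEXP$-complete.
\end{theorem}

\noindent\textbf{Approximation.}
Approximating is much cheaper, and is possible in a larger class. For the exact value, the next result improves on the triply exponential algorithm of~\cite{BMR23}.

\begin{theorem}\label{thm:almost}
Given an almost-divergent WTG, a rational configuration and a rational $\eta>0$ in binary, one can decide in exponential time whether the robust value is $+\infty$, $-\infty$ or finite, and in the last case compute it up to an error $\eta$. The same holds for the exact value.
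\end{theorem}

\section{A limit game to compute the robust value}\label{sec:limit}

However small $p$ is, \Max{} can stop much closer than $p$ to the border of a region. In the limit he therefore reaches the border, while the valuation still counts as lying in the region. \Min, on the other hand, needs some room around her delay. We combine two known devices to express this. The first is to play in closures of regions, as in the corner-point abstraction~\cite{BBL08} and in~\cite{MPR25}. The second is to forbid punctual moves of the controller, as in~\cite{CHP11,SBMR13}. What matters is that punctuality is tested on the limit valuation, and not on the region.

\begin{definition}
Consider triples $(\ell,r,\nu)$ with $r$ a region and $\nu\in\overline r$. For each region edge $(\ell,r)\xrightarrow{\delta,r'}(\ell',r'')$, with reset $Y$, and each $t\ge0$ such that $\nu+t\in\overline{r'}$, there is a \emph{closed move}
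\[
(\ell,r,\nu)\longrightarrow(\ell',r'',(\nu+t)[Y:=0])\qquad\text{of weight }t\,\wt(\ell)+\wt(\delta).
\]
A \emph{closed play} is a sequence of consecutive closed moves. The \emph{limit game} $\G^*$ is the arena whose states are the triples, distributed according to $\ell$. Its edges are all closed moves of \Max, and those closed moves of \Min{} for which no coordinate of $\nu+t$ is an integer.
\end{definition}

We write $V^*$ and $V^*_k$ for $\Val$ and $\Val_k$ in $\G^*$. The following facts are proved in Appendix~\ref{app:geom}.

\begin{lemma}\label{lem:geom}
Let the region $r'$ be reachable from $r$ by a delay, and let $\mu_j\in r$ converge to $\nu$.
\begin{enumerate}
\item[(a)] There is $t\ge0$ such that $\nu+t\in\overline{r'}$.
\item[(b)] For every such $t$, there are delays $t_j\to t$ such that $\mu_j+t_j\in r'$.
\item[(c)] If moreover no coordinate of $\nu+t$ is an integer, then every sequence $t_j\to t$ satisfies $\mu_j+t_j\in r'$ for all large $j$.
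\end{enumerate}
Consequently, a closed play that follows a positive, negative or null cycle has weight at least $1$, at most $-1$, or equal to $0$, respectively.
\end{lemma}

\begin{proposition}\label{prop:limit}
For every WTG, every $k$ and every configuration,
\[\inf_{p>0}V^p_k(\ell,\nu)=V^*_k(\ell,[\nu],\nu).\]
\end{proposition}

\begin{proof}
We show by induction on $k$ that, for every state $(\ell,r,\nu)$ and every sequence $\mu_j\in r$ converging to $\nu$,
\begin{align}
\limsup_j V^{p_j}_k(\ell,\mu_j)&\le V^*_k(\ell,r,\nu)&&\text{whenever }p_j\to0^+,\label{eq:up}\\
\liminf_j V^{p}_k(\ell,\mu_j)&\ge V^*_k(\ell,r,\nu)&&\text{for every fixed }p>0.\label{eq:low}
\end{align}
The proposition follows by taking $\mu_j=\nu$. The cases $k=0$ and $\ell\in L_T$ are immediate. For the step from $k$ to $k+1$, call \emph{score} of a move its weight plus the $k$-step value of the state it reaches. All delays lie in $[0,M]$, so we can extract convergent subsequences.

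\emph{Suppose $\ell\in L_\Max$.} If no region edge leaves $(\ell,r)$, all the values are $+\infty$. Otherwise \Max{} has a move from each $(\ell,\mu_j)$, and also from $(\ell,r,\nu)$ by Lemma~\ref{lem:geom}(a).

For~\eqref{eq:up}, let $c$ be a real below the $\limsup$. Along a subsequence, \Max{} has moves of score above $c$ that follow one region edge and whose delays converge. Their limit is an edge of $\G^*$. Its score is at least $c$ by induction, so $V^*_{k+1}(\ell,r,\nu)\ge c$.

For~\eqref{eq:low}, take any edge of $\G^*$ from $(\ell,r,\nu)$. By Lemma~\ref{lem:geom}(b), it is the limit of moves from $(\ell,\mu_j)$ along the same region edge. By induction, the $\liminf$ of their scores is at least its score.

\emph{Suppose $\ell\in L_\Min$.} For~\eqref{eq:up}, let $c$ be a real below the $\limsup$. Take any edge of $\G^*$ from $(\ell,r,\nu)$, with transition $\delta$, region $r'$ and delay $t$. By Lemma~\ref{lem:geom}(c) and convexity, $\mu_j+[t,t+2p_j]\subseteq r'$ for large $j$. So \Min{} may play $(\delta,t)$ in $\sem{p_j}$. Along a subsequence, \Max{} has a perturbation that gives this move a score above $c$. These perturbations tend to $0$, so by induction the chosen edge has score at least $c$. As the edge was arbitrary, $V^*_{k+1}(\ell,r,\nu)\ge c$.

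For~\eqref{eq:low}, let $c$ be a real above the $\liminf$. Along a subsequence, \Min{} has moves $(\delta,t_j)$, with $t_j\to t$, all of whose perturbations have score below $c$. Choose $t'\in(t,t+2p)$ such that no coordinate of $\nu+t'$ is an integer. For large $j$ we have $t'\in[t_j,t_j+2p]$, so \Max{} can make the total delay equal to $t'$. Extract again so that $[\mu_j+t']$ is a fixed region $r'$. Then $\delta$, $r'$ and $t'$ define an edge of $\G^*$, whose score is at most $c$ by induction. Hence $V^*_{k+1}(\ell,r,\nu)\le c$.
\end{proof}

\section{Divergent weighted timed games}\label{sec:div}

To pass from finite to unbounded horizons, we isolate what the perturbed games and the limit game have in common.

\begin{definition}
An arena with weights in $[-W,W]$ is \emph{$N$-tame} if it has an equivalence $\sim$ with at most $N$ classes, and a set of marked edges, such that:
\begin{enumerate}
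\item Equivalent states have the same owner or are both targets. If $s\sim s'$, then each edge $s\to u$ is matched by an edge $s'\to u'$ with $u\sim u'$, both being marked or both unmarked.
\item Call \emph{loop} a non-empty finite play whose ends are equivalent. A loop has weight at most $-1$ if it contains a marked edge, and weight in $\{0\}\cup[1,+\infty)$ otherwise.
\end{enumerate}
It is \emph{strictly} $N$-tame if moreover no loop has weight $0$.
\end{definition}

By the first condition, the quotient by $\sim$ is a finite game graph with marked edges, and strategies in it lift to the arena. The next lemma is a verification on regions, done in Appendix~\ref{app:tame}.

\begin{lemma}\label{lem:tame}
Let $\G$ be almost-divergent. The arenas $\G^*$, $\sem0$ and $\sem{1/(2m)}$, for all integers $m\ge1$, are tame, and strictly so if $\G$ is divergent. For $\G^*$ and $\sem0$, the number $N$ is exponential in the size of $\G$, and the quotient can be computed from the marked region graph in exponential time.
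\end{lemma}

To each position of a finite play, associate the pair formed by the class of the current state and the weight accumulated so far. The \emph{rank} of the play is the number of distinct pairs. In a strictly tame arena all pairs are distinct, so the rank exceeds the number of edges. The proof below adapts the B\"uchi characterisation of exact value $-\infty$ from~\cite{BMR17,BMR23}, and the switching strategies of~\cite{BGHM17}.

\begin{lemma}\label{lem:horizon}
Consider an $N$-tame arena, and let $H=8N^2W$.
\begin{enumerate}
\item The states of value $+\infty$, and those of value $-\infty$, form unions of classes that can be computed from the quotient in polynomial time. If $\Val(s)=-\infty$, then $\inf_k\Val_k(s)=-\infty$.
\item If $\Val(s)$ is finite and $c>\Val(s)$, then \Min{} guarantees $c$ from $s$ with a strategy all of whose plays have rank at most $H$.
\end{enumerate}
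In particular, in a strictly tame arena, $\Val=\inf_k\Val_k$, and $\Val(s)=\Val_H(s)$ unless $\Val(s)=-\infty$.
\end{lemma}

\begin{proof}
Any finite play can be cut into loops and fewer than $N$ single edges: go to the last occurrence of the current class, take one edge, and repeat. Hence a play has weight at most $NW$ if none of its loops has positive weight, and at least $-NW$ if none has negative weight.

Let $\Att$ be the attractor of the targets for \Min, computed in the quotient. From $\Att$, she can reach a target within $N$ edges, hence with weight at most $NW$. Outside $\Att$, \Max{} can keep the play outside, and the value is $+\infty$.

Let $\Neg\subseteq\Att$ be the set from which \Min{} can force, in the quotient, an infinite play that stays in $\Att$ and contains infinitely many marked edges. This is a finite B\"uchi game. It can be solved in polynomial time, and both players have positional winning strategies.

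\emph{States of $\Neg$.} Under the positional strategy of \Min, every loop contains a marked edge, since otherwise \Max{} could repeat its projection forever. Given $i\ge1$, let her follow this strategy until some class has been visited $i+1$ times. This takes at most $Ni$ edges, and the weight is then at most $NW-i$. She then goes to a target. Therefore
\begin{equation}\label{eq:neg}
\Val_{N(i+1)}(s)\le 2NW-i\qquad\text{for all }s\in\Neg .
\end{equation}

\emph{States of $\Att\setminus\Neg$.} Let \Max{} follow his positional strategy, and keep the play outside $\Att$ if it ever leaves. A conforming play that reaches a target stays in $\Att$. None of its loops contains a marked edge, since otherwise \Min{} could repeat its projection forever. So its weight is at least $-NW$, and $|\Val(s)|\le NW$. This proves the first item.

\emph{Bounding the rank.} Let $s\in\Att\setminus\Neg$, and let $\sigma$ guarantee $c$ from $s$. If a play conforming to $\sigma$ reaches a state $u$ with weight $w$, then $w+\Val(u)\le c$, and in particular $u\in\Att$. Let \Min{} follow $\sigma$ as long as
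\[
u\text{ is not a target},\qquad u\notin\Neg,\qquad w>c-NW .
\]
This phase is finite, because $\sigma$ reaches a target. During it, $w\in(c-NW,c+NW]$. Two positions in the same class have weights that are equal or at least $1$ apart. The phase therefore produces at most $2N^2W$ distinct pairs.

Consider the first position at which a condition fails. If $u$ is a target, then $w\le c$. If $w\le c-NW$, then \Min{} reaches a target within $N$ edges, with total weight at most $c$. Otherwise $u\in\Neg$. This position is then not the initial one, so $w\le c+NW+W\le c+2NW$. By~\eqref{eq:neg} with $i=4NW$, she finishes within $N(4NW+1)$ edges, with total weight at most $c$. In all cases the rank is at most $2N^2W+1+N(4NW+1)\le H$.
\end{proof}

\begin{proposition}\label{prop:equal}
Let $\G$ be divergent. Then $\RV(\ell,\nu)=V^*(\ell,[\nu],\nu)$. Unless this value is $-\infty$, it equals $\inf_{p>0}V^p_H(\ell,\nu)$, where $H$ is the exponential bound given by Lemma~\ref{lem:horizon} for $\G^*$.
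\end{proposition}

\begin{proof}
We apply in turn Lemma~\ref{lem:horizon} to $\sem{1/(2m)}$, Proposition~\ref{prop:limit}, and Lemma~\ref{lem:horizon} to $\G^*$. Using monotonicity in $p$, and exchanging the two infima, we obtain
\begin{equation}\label{eq:swap}
\RV(\ell,\nu)=\inf_m\inf_kV_k^{1/(2m)}(\ell,\nu)=\inf_kV^*_k(\ell,[\nu],\nu)=V^*(\ell,[\nu],\nu).
\end{equation}
If this is not $-\infty$, it equals $V^*_H(\ell,[\nu],\nu)$, and we apply Proposition~\ref{prop:limit} once more.
\end{proof}

The horizon needed in $\sem{1/(2m)}$ may grow with $m$, but the argument never requires a bound that is uniform in $m$. By Lemmas~\ref{lem:mark}, \ref{lem:tame} and~\ref{lem:horizon}, the configurations of robust value $-\infty$ form a union of regions that can be computed in exponential time. This is the upper bound of Proposition~\ref{prop:infinite}. Hardness is proved in Appendix~\ref{app:hard}.

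For the other values we use the first-order theory of $(\mathbb R,+,<,0,1)$. A logical encoding of this kind was used for acyclic games in~\cite{LMM02}. We need two classical facts. A sentence of length $n$ can be decided in alternating time $2^{n^{O(1)}}$ with $O(n)$ alternations~\cite{Berman80}. Quantifiers can be eliminated from a formula in time doubly exponential in its length~\cite{FR75,Weis88}. Binary coefficients cause only a polynomial increase in length, by repeated doubling.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:acyclic}]
Code locations and transitions by integers. Let $\mathit{Legal}$ state that $(\delta,t)$ is a move of the owner of $(\ell,\nu)$ in $\sem p$. Let $\mathit{Next}$ state that $(\ell',\nu')$ is reached from $(\ell,\nu)$ with weight $c-c'$, by some perturbation of $(\delta,t)$ if $\ell\in L_\Min$, and by an arbitrary move if $\ell\in L_\Max$. After a case distinction on the transition, both are linear formulas of polynomial size, in which $p$ is a variable. Let $\Phi_0(\ell,\nu,c,p)$ be $\ell\in L_T\wedge c\ge0$, and let $\Phi_{k+1}(\ell,\nu,c,p)$ be
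\[
\Phi_0(\ell,\nu,c,p)\ \vee\ \exists\delta,t\ \big[\mathit{Legal}\wedge\forall\ell',\nu',c'\ \big(\mathit{Next}\Rightarrow\Phi_k(\ell',\nu',c',p)\big)\big].
\]
For a location of \Max, the pair $(\delta,t)$ only witnesses that he has a move. The formula $\Phi_k$ holds exactly when \Min{} can guarantee $c$ within $k$ transitions. Its length is polynomial in $k$ and in the size of $\G$. Moreover,
\begin{equation}\label{eq:formula}
\inf_{p>0}V^p_k(\ell,\nu)\le\lambda\quad\Longleftrightarrow\quad\forall c>\lambda\ \exists p>0\ \Phi_k(\ell,\nu,c,p).
\end{equation}

If $\G$ is acyclic, we take $k=|L|$. The sentence has polynomial length, so the problem is in $\AEXP$. If $\G$ is divergent, we first test whether the robust value is $-\infty$, and otherwise take $k=H$ by Proposition~\ref{prop:equal}. The sentence has exponential length, so the problem is in $\AEEXP$.

To obtain a description of $\RV$ in triply exponential time, we eliminate the quantifiers of~\eqref{eq:formula} with $\nu$ and $\lambda$ free, and add the regions of value $-\infty$. For the exact value, we set $p=0$ in the formula and, in the divergent case, apply Lemma~\ref{lem:horizon} to $\sem0$.
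\end{proof}

\section{Encoding alternating Turing machines}\label{sec:lower}

We go through an untimed model. A \emph{register game} has registers $v_1,\dots,v_d\in[0,1]$, with $d\ge1$, an integer deadline $K$, and a finite graph of instructions, one of which is initial. There are five kinds of instruction:
\begin{itemize}
\item \emph{branch}: a designated player chooses the next instruction among the successors;
\item \emph{write $v_i$}: a designated player chooses a new value for $v_i$;
\item \emph{copy}: $v_i:=v_j$;
\item \emph{test}: go to one successor if fewer than $K$ instructions were executed before this one, and to another otherwise;
\item \emph{halt}: \Min{} pays $f(v)=b+\sum_ia_iv_i$, where $b$ and the $a_i$ are integers.
\end{itemize}
The game comes with an integer $E$ such that every play halts within $E$ instructions. All integers are in binary. Let $\val(v)$ be the value when the registers initially hold $v$, and let $\Lambda$ be the largest of the sums $\sum_i|a_i|$.

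By backward induction, the value at every stage is $\Lambda$-Lipschitz in the registers for the supremum norm. All infima and suprema are thus attained. In particular, $\val(v)\le0$ if and only if \Min{} can force a payoff at most $0$, in which case we say that she \emph{wins}.

The next encoding stores numbers in cyclically reset clocks and reads them through weights, as in undecidability proofs such as~\cite{BBM06}. To make it robust, we give each register its own time slot and leave all punctual transitions to \Max.

\begin{lemma}\label{lem:encode}
From a register game one can build in polynomial time a divergent WTG with $d+2$ clocks and non-negative weights, a location $\ell_0$, an integer $\lambda$ and an injective affine map $v\mapsto\nu_v$, such that
\[
\rVal^0(\ell_0,\nu_v)=\RV(\ell_0,\nu_v)=\lambda+\val(v).
\]
In time that is also polynomial in $E$, the WTG can be made acyclic.
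\end{lemma}

\begin{proof}
The clocks are $x_1,\dots,x_d,y,z$. Each instruction takes a period of $P=d+1$ time units. After $k$ instructions we will have
\[
z=0,\qquad y=kP,\qquad x_i=P-i-v_i,
\]
and the case $k=0$ defines $\nu_v$. A period visits locations numbered $0,\dots,d+1$, which belong to \Max{} unless stated otherwise.

Location $0$ selects the next instruction, which is remembered until the end of the period. Its transitions have guard $z\le1$. For a branch, it belongs to the designated player. For a test, its two transitions also require $y<KP$ and $y\ge KP$, respectively.

For $1\le i\le d$, location $i$ has one transition, which resets $x_i$. It will be fired when $z=i+v_i'$, where $v'_i$ is the new content of register $i$.
\begin{itemize}
\item If $v_i$ is written, the location belongs to the writer and the guard is $i\le z\le i+1$.
\item Otherwise $v'_i$ must equal some $v_j$, with $j=i$ if the register is unchanged. The guard is $x_j=P+i-j$ if $j\ge i$, and $x_j=i-j$ if $j<i$. It holds exactly when $z=i+v_j$.
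\end{itemize}
Location $i$ is entered with $z\le i$, so all these dates are available. Location $d+1$ has one transition, with guard $z=P$, which resets $z$. This restores the invariant.

The period of a halting instruction is followed by one more location of \Max, which leads to the target with guard $y=EP$. Every play thus lasts exactly $EP$ time units. We add the bound $M=(E+1)P$ to all guards, which removes no move.

All locations have weight $C=\Lambda+1$, except in the period of a halting instruction. There, location $i$ has weight $C+\sum_{j\ge i}a_j$, where $j$ ranges over $1,\dots,d$. The rate $a_j$ is then paid from $z=0$ to $z=j+v_j$, so this period costs $CP+\sum_ja_j(j+v_j)$. The transition to the target has weight $C'+b-\sum_jja_j$, where the common integer $C'$ makes all these weights non-negative. Other transitions have weight $0$. A complete play therefore has weight $\lambda+f(v)$, with $\lambda=CEP+C'$ and $v$ the final registers. This proves the claim on $\rVal^0$.

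For $0<p\le1/2$, \Min{} can still choose every branch. The only change is that, when she writes, she chooses a subinterval of $[0,1]$ of length $2p$, in which \Max{} picks the value. By the Lipschitz property and backward induction,
\[\lambda+\val(v)\le\rVal^p(\ell_0,\nu_v)\le\lambda+\val(v)+2p\Lambda E .\]
This proves the claim on $\RV$.

A play that follows a region cycle resets $z$ at least once, and only when $z=P$. Its first and last values of $z$ differ by less than $1$. It therefore lasts more than $P-1\ge1$ time units, at rates at least $1$, and the game is divergent. For an acyclic game, we also record in the locations the number of instructions executed.
\end{proof}

We now verify long computations by repeated halving. This is the idea behind the lower bounds for real addition~\cite{FiR74,Berman80}. Stacks are coded in a Cantor set, as in~\cite{SS95}. A payoff can only test a non-strict inequality, so the construction has to avoid negation.

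\begin{proof}[Proof of hardness in Theorems~\ref{thm:main} and~\ref{thm:acyclic}]
Fix a language of $\AEEXP$ or of $\AEXP$, and an input of length $n$. Standard transformations give, in polynomial time, an alternating machine with two initially empty stacks that accepts if and only if the input is in the language. Each of its non-halting states has type $\exists$ or $\forall$, and has two moves, numbered $0$ and $1$. A move either pushes a symbol and changes the state, or pops a symbol and changes the state according to that symbol.

A \emph{phase} is a maximal sequence of moves from states of one type. Every computation halts within $2^D$ moves and has at most $D$ phases, where $D=2^{n^{O(1)}}$ for $\AEEXP$ and $D=n^{O(1)}$ for $\AEXP$.

\emph{Snapshots.} Let the stack symbols be $0,\dots,\gamma-1$, and read an empty stack as $0^\omega$. With $B=2\gamma$, code the stack $a_1a_2\cdots$ by $\sum_i2a_iB^{-i}\in[0,1]$. Pushing $a$ is the relation $Bu'=2a+u$, and popping $a$ is $Bu=2a+u'$. The intervals $[2a,2a+1]$ are disjoint. So if $u$ is a code and $u'\in[0,1]$, the second equation forces $a$ to be the top symbol and $u'$ to be the code of the rest.

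A \emph{snapshot} is a tuple $(q,u_1,u_2,w)$, with $q$ a state and $u_1,u_2,w\in[0,1]$. The number $w$ holds the choices to be made. For $\tau\in\{\exists,\forall\}$ we define a relation $\to_\tau$ on snapshots. If $q$ is not of type $\tau$, the snapshot is its own only successor. Otherwise, a successor is obtained by choosing $\beta\in\{0,1\}$ and $w'\in[0,1]$ with $2w=\beta+w'$, and performing move $\beta$. For given source and destination states, $\to_\tau$ is a finite union of systems of inequalities $f\le0$, with $f$ affine and integral.

Suppose that a snapshot $S$ codes a reachable configuration of type $\tau$, and let $h\ge D$. Then the snapshots $T$ with $S\to_\tau^{2^h}T$ are exactly those obtained by running the machine to the end of the phase, with choices read from a binary expansion of $w$.

\emph{The game.} Nine registers hold three snapshots $S$, $T$ and $U$. Their states, and the type $\tau$, are kept in the instruction graph. Initially all registers are $0$ and $S$ has the initial state.
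\begin{enumerate}
\item If the deadline has passed, halt with payoff $1$. If the state of $S$ is halting, halt with payoff $0$ if it accepts and $1$ if it rejects. Otherwise let $\tau$ be its type. The component $w$ of $S$ is written by \Min{} if $\tau=\exists$, and by \Max{} if $\tau=\forall$.
\item \Min{} writes $T$. Then \Max{} either sets $S:=T$ and returns to step~1, or challenges.
\item After a challenge, repeat the following until the deadline: \Min{} writes $U$, and \Max{} chooses between $S:=U$ and $T:=U$.
\item \Min{} chooses one of the systems for $S\to_\tau T$, and \Max{} chooses one of its inequalities $f\le0$. Halt with payoff $f$, or with payoff $1$ if there is no system.
\end{enumerate}
A \emph{round} is a pass through steps 1 and 2, or an iteration of step~3. After padding, each round starts with the test and has the same constant number $\kappa$ of instructions. We let $K=2D\kappa$, so that we can take $E=O(D)$. A challenge in round $i\le D$ is then followed by $h=2D-i\ge D$ iterations. The instruction graph has polynomial size.

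\emph{Correctness.} \Min{} wins step~4 if and only if $S\to_\tau T$. By induction on $h$, she wins step~3 with $h$ iterations left if and only if $S\to_\tau^{2^h}T$, since she must supply a midpoint for which both halves hold.

Suppose that round $i$ starts at step~1, with $S$ coding a configuration reached after $i-1$ complete phases. We claim that \Min{} wins if and only if the machine accepts from this configuration. We argue by downward induction on $i\le D+1$. The claim is clear if the configuration is halting.

Otherwise $i\le D$. Once $w$ is written, \Min{} wins if and only if some $T$ satisfies $S\to_\tau^{2^h}T$ and is winning in the next round. By induction, this means that some binary expansion of $w$ leads, at the end of the phase, to a configuration from which the machine accepts. Every $w\in[0,1]$ has an expansion, and every finite sequence of choices begins the unique expansion of some non-dyadic $w$. Hence, if $\tau=\exists$, \Min{} wins exactly when some way of completing the phase is accepting. If $\tau=\forall$, she wins exactly when all ways are. This proves the claim.

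The machine thus accepts if and only if $\val(0)\le0$. Lemma~\ref{lem:encode} gives a divergent WTG with eleven clocks, and an acyclic one when $D$ is polynomial.
\end{proof}

The same idea gives the size bound that completes Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:size}
For every $D\ge2$ there are a divergent WTG of size $O(\log D)$, and an acyclic WTG of depth $O(D)$ and size $D^{O(1)}$, with five clocks, non-negative weights, and the following property. Every description of $\RV$ has at least $2^{2^D}$ inequalities, and every partition into convex cells on which $\RV$ is affine has at least $2^{2^D}$ cells. The same holds for $\rVal^0$.
\end{proposition}

\begin{proof}
Let $S$, $T$ and $U$ be single registers. Play only steps~3 and~4, with $D$ iterations, for the relation $S\to T$ defined by $2S-T\in\{0,1\}$. Start with $T=U=0$. Then $\val\le0$ exactly when $S=k\,2^{-2^D}$ for an integer $0\le k<2^{2^D}$.

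By Lemma~\ref{lem:encode}, there is a segment of valuations on which the value is at most $\lambda$ at exactly $2^{2^D}$ points. Restrict a description to this segment, with $c=\lambda$. Each of these points must be the unique zero of one of its affine functions. Moreover, a convex cell on which the value is affine cannot contain two of the points, since the value would be at most $\lambda$ between them.
\end{proof}

\section{Almost-divergent weighted timed games}\label{sec:almost}

With null cycles, Lemma~\ref{lem:horizon} bounds the rank of plays but not their length. This is enough to control rounding errors, because null cycles contribute none. We refine the granularity of regions as in~\cite{BJM15,BMR18}, and round dates as in the digitisation of~\cite{HMP92}.

Let $\A$ be one of $\sem{1/(2m_0)}$, $\sem0$ and $\G^*$, with $m_0=1$ in the last two cases. It is $N$-tame for some $N$, and we let $H=8N^2W$. For a multiple $m$ of $m_0$, write $\lfloor u\rfloor_m=\lfloor mu\rfloor/m$.

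We add to the states a component $\theta\in[0,1/m)$, initially $0$, which records the elapsed time modulo $1/m$. Consider an edge that fires $\delta$ from $\ell$ after a total delay $t$, and let $\hat t=\lfloor\theta+t\rfloor_m$. This edge replaces $\theta$ by $\theta+t-\hat t$, and its \emph{rounded weight} is $\hat t\,\wt(\ell)+\wt(\delta)$. The rounded weight lies in $[-W,W]$ and is within $W/m$ of the weight. Edges that enter perturbed states keep $\theta$ and have rounded weight $0$.

Now treat $\theta$ as an additional clock. Identify two states if they have the same discrete components and the same $1/m$-region of $(\nu,\theta)$, and also of $(\nu+t,\theta+t)$ in the case of perturbed states. The $1/m$-region in which a transition is fired determines $\hat t$ and the next $1/m$-region. As in Lemma~\ref{lem:tame}, this identification is therefore a bisimulation, and it preserves marks and rounded weights. Let $\A_m$ be the quotient, a finite arena carrying the rounded weights. Let $\Val^{(m)}(s)$ be its value at the class of $s$ with $\theta=0$.

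\begin{lemma}\label{lem:round}
If $\Val(s)$ is infinite, then $\Val^{(m)}(s)=\Val(s)$. Otherwise $|\Val^{(m)}(s)-\Val(s)|\le HW/m$. Moreover, $\Val=\inf_k\Val_k$ in $\A$.
\end{lemma}

\begin{proof}
Regard a play from $(\nu,\theta)$ as starting at date $\theta$, each clock $x$ having been reset at date $\theta-\nu(x)$. Membership in the closure of a region is a conjunction of constraints $u-u'\le c$, with $c\in\mathbb Z$, on the current date and the reset dates. The map $\lfloor\cdot\rfloor_m$ preserves these constraints. Rounding all dates thus gives a closed play along the same region path, and its weight is the rounded weight of the original play.

By Lemma~\ref{lem:geom}, the weight and the rounded weight of a loop are then both at least $1$, both at most $-1$, or both $0$. Hence $\A_m$ is $N$-tame, with the same quotient as $\A$. By Lemma~\ref{lem:horizon}, the two arenas have the same infinite values, and $\Val(s)=\inf_k\Val_k(s)$ whenever $\Val(s)$ is infinite.

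Consider a play that has rank at most $H$ for one of the two weights. Go to the last position with the current pair, take one edge, and repeat. This cuts the play into loops of weight $0$ and fewer than $H$ edges. Its two weights therefore differ by at most $HW/m$.

Let $\Val(s)$ be finite. The strategies given by Lemma~\ref{lem:horizon} in $\A$ show that $\Val^{(m)}(s)\le\Val(s)+HW/m$. Conversely, take a strategy given by that lemma in $\A_m$. Its plays form a finitely branching tree without infinite branches, so they have bounded length by K\H onig's lemma. Lifting such strategies to $\A$ gives
\[
\Val(s)\le\inf_k\Val_k(s)\le\Val^{(m)}(s)+HW/m\le\Val(s)+2HW/m .
\]
This proves the error bound. Since $H$ does not depend on $m$, it also proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
By the last claim of Lemma~\ref{lem:round}, the equalities~\eqref{eq:swap} remain valid, so $\RV(\ell,\nu)=V^*(\ell,[\nu],\nu)$. Take $\A=\G^*$ and $m=\lceil HW/\eta\rceil$. The arena $\A_m$ can be built in exponential time. After multiplication by $m$, its weights are integers of exponential magnitude. The values of a finite arena with integer weights, including the infinite ones, can be computed in time polynomial in its size and its largest absolute weight~\cite{BGHM17}. Lemma~\ref{lem:round} then gives the result. For the exact value, take $\A=\sem0$.
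\end{proof}

\section{Conclusion}

The robust value of a divergent WTG can be computed with no assumption on infinite values, and its threshold problem has the same complexity as that of the exact value. This complexity is high because of the precision required: recognising infinite values and approximating finite ones take only exponential time.

Our hardness proof uses eleven clocks, and we do not know the complexity with two or three. Proposition~\ref{prop:limit} holds for every WTG with bounded clocks. It would be interesting to find other classes, such as suitable time-bounded games, in which the limit game also gives the robust value at an unbounded horizon.

\appendix

\section{Proof of Lemma~\ref{lem:mark}}\label{app:mark}

The exact plays that follow a given region path form a convex set, with the initial valuation and the delays as coordinates. The weight is affine in these coordinates, so the weights form an interval. Every cycle is therefore positive, negative or null.

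In each SCC that has a negative cycle, mark the edges that lie on no null cycle. A cycle through a marked edge is negative. It remains to show that, in such an SCC, a cycle $e_1\cdots e_k$ of unmarked edges is null.

A concatenation of null cycles is null. A rotation $\pi'\pi$ of a null cycle $\pi\pi'$ is null too. Otherwise it would be negative, and the plays following $(\pi\pi')^{j+1}=\pi(\pi'\pi)^j\pi'$ would have negative weight for large $j$. It follows that inserting a null cycle into a null cycle gives a null cycle.

Choose null cycles $e_i\pi_i$. By successive insertions, $e_1\cdots e_k\,\pi_k\cdots\pi_1$ is null. The path $\pi_k\cdots\pi_1$ is empty or is a cycle of the SCC, so its plays have weight at most $0$. Hence $e_1\cdots e_k$ is not negative, and it is null.

If $\G$ is divergent, the marked edges are those of the negative SCCs. To find the sign of an SCC, choose a simple cycle in it and compute one play following that cycle by linear programming. This takes exponential time.\qed

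\section{Proof of Lemma~\ref{lem:geom}}\label{app:geom}

Write $r'=\Gamma\cap\prod_xJ_x$. Here $\Gamma$ is given by the constraints on differences of clocks, and each $J_x$ is an integer singleton or an open interval between consecutive integers, with closure $[a_x,b_x]$. The set $\Gamma$ is invariant under time translation, so it contains $r$. Thus, for $\mu\in\overline r$,
\[
I(\mu):=\{t\ge0\mid\mu+t\in\overline{r'}\}=\Big[\max\big(0,\max_x(a_x-\mu(x))\big),\ \min_x(b_x-\mu(x))\Big].
\]
The endpoints are continuous in $\mu$, and the interval is non-empty for $\mu\in r$. This gives~(a).

For $\mu\in r$, some delay leads into $r'$. A segment from a point of $r'$ to a point of $\overline{r'}$ lies in $r'$, except perhaps for its last point. So the delays that lead into $r'$ are dense in $I(\mu)$. With the continuity of the endpoints, this gives~(b).

Under the hypothesis of~(c), each $J_x$ is open and contains $\nu(x)+t$. Since $\mu_j+t_j\in\Gamma$, this gives~(c).

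Finally, applying~(b) to each move in turn shows that a finite closed play is a limit of exact plays along the same region path. Its weight is the limit of their weights.\qed

\section{Proof of Lemma~\ref{lem:tame}}\label{app:tame}

In each arena, mark the edges that fire a transition along a region edge marked by Lemma~\ref{lem:mark}. All weights lie in $[-W,W]$, because total delays are at most $M$.

In $\G^*$, let $(\ell,r,\nu)\sim(\ell,r,\nu')$ when $[\nu]=[\nu']$. Whether a delay $t$ gives an edge along a given region edge depends only on $[\nu+t]$. Indeed, $\overline{r'}$ is a union of regions, and having an integer coordinate is a property of the region. The first condition of tameness follows. A loop is a closed play following a region cycle, so Lemmas~\ref{lem:mark} and~\ref{lem:geom} give the second.

Consider now $\sem p$ with $2p=1/m$, or with $p=0$ and $m=1$. Two configurations are equivalent if they have the same location and the same $1/m$-region. Two perturbed states $(\ell,\nu,\delta,t)$ are equivalent if they agree on $\ell$, on $\delta$, and on the $1/m$-regions of $\nu$ and of $\nu+t$. Translation by $2p$ maps $1/m$-regions to $1/m$-regions. So the $1/m$-region of $\nu+t$ determines whether \Min{} may play $(\delta,t)$, and which $1/m$-regions meet $\nu+t+[0,2p]$. This gives the first condition.

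A loop between configurations has the weight of an exact play that follows a region cycle, obtained by adding each perturbation to its delay. For a loop between perturbed states, add the edge that enters its first state and remove its last edge. Both are unmarked and have weight $0$, and the result is a loop between configurations. This gives the second condition.

If $\G$ is divergent, there is no null cycle, so the arenas are strictly tame. For $\G^*$ and $\sem0$, a class is given by a location or a transition together with at most two regions. There are exponentially many classes, and the edges between them are obtained by the usual operations on regions.\qed

\section{Proof of the lower bound in Proposition~\ref{prop:infinite}}\label{app:hard}

A countdown game is a finite graph whose edges carry positive integers, with an initial vertex and an initial counter $c\ge1$, all numbers being in binary. At a vertex $s$, the first player chooses the label $a$ of an outgoing edge, not exceeding the counter. The second player chooses an edge from $s$ with this label, and the counter decreases by $a$. Deciding whether the first player can bring the counter to exactly $0$ is $\EXP$-complete~\cite{JLS08}.

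We use two clocks $x$ and $y$, initially $0$ and bounded by $c$ plus the largest label. Each vertex $s$ is a location of \Min. For each label $a$ leaving $s$, it has a transition with guard $x\le1$ to a location $(s,a)$ of \Max. For each edge from $s$ to $s'$ labelled $a$, there is a transition from $(s,a)$ to $s'$ with guard $x=a\wedge y<c$ that resets $x$. There is also a transition from $(s,a)$, with guard $x=a\wedge y=c$, to a location $\ell_f$ of \Min, and it resets both clocks. All these transitions have weight $1$, and all locations have weight $0$.

The location $\ell_f$ has a self-loop of weight $-1$ and a transition of weight $0$ to the target. Both have guard $x\le1$ and reset both clocks. The resulting WTG is divergent.

For $0<p\le1/2$, \Min{} can always play the delay $0$, and the perturbation has no effect on the date at which \Max{} leaves $(s,a)$. If she chooses a label above the remaining counter, the play stops at $(s,a)$ without reaching the target. So she can force a visit to $\ell_f$ exactly when the first player wins the countdown game. The robust value is $-\infty$ in that case and $+\infty$ otherwise.\qed

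\end{document}
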